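\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[Isoperimetry for products of log-convex measures]{Extremal sets and quantitative isoperimetric inequalities for products of log-convex probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isoperimetric problem for the uniform enlargement for every product of log-convex probability measures on the line, in every dimension and at every volume. Boxes and their complements are extremal, and in the strictly log-convex case nothing else is. For powers of a symmetric measure the boxes are centred cubes. Among all even heavy-tailed densities, cubes are extremal in high dimension exactly when the density is log-convex at infinity. We prove a quantitative inequality which, for generalized Cauchy distributions, has the optimal exponent and a dimension-free constant. For the Euclidean perimeter, complements of boxes of measure $p$ are optimal up to a factor $1+O(p^{1/3})$, uniformly in the dimension and in the factors. As a consequence of the exact result, the maximum is the least concentrated function of a log-convex sample among those that are $1$-Lipschitz for the supremum norm.
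\end{abstract}

\maketitle

\section{Introduction}

Few probability spaces have an isoperimetric problem that can be solved exactly in all dimensions, and these few underlie much of the theory of concentration of measure. The model is the Gaussian measure, for which half-spaces are extremal \cite{Bor,ST}. A quantitative version, in which the excess of perimeter controls the distance to a half-space, was proved by Cianchi, Fusco, Maggi and Pratelli \cite{CFMP}. Its sharp dimension-free form is due to Barchiesi, Brancolini and Julin \cite{BBJ}.

For heavy tails, the corresponding theory has been developed on the line. The typical examples are the generalized Cauchy distributions
\begin{equation}\label{eq:cauchy}
dm_\alpha(x)=\frac{\alpha\,dx}{2(1+|x|)^{1+\alpha}},\qquad \alpha>0,
\end{equation}
whose density is log-convex on each half-line. For symmetric measures of this kind the extremal sets are centred intervals and their complements (Bobkov and Houdr\'e \cite{BHmem}). Feo, Posteraro and Roberto \cite{FPR} proved a quantitative inequality, and found that it degenerates near the volume $1/2$, where the two shapes compete. They also pointed out that the extremal sets for products of such measures are unknown. For products no dimension-free inequality can hold \cite{Tal}. The Euclidean profile is estimated in \cite{BCR} and, with the right dependence on the dimension, by Cattiaux, Gozlan, Guillin and Roberto \cite{CGGR}. These estimates hold up to multiplicative constants and do not identify the minimizers.

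\medskip

In this paper we find the extremal sets for the uniform enlargement $E+(-h,h)^n$. The associated perimeter of a regular set, for a measure with density $f$, is
\[
P(E)=\int_{\partial E}|n_E|_1\,f\,d\mathcal H^{n-1},
\]
where $n_E$ is the unit normal. It equals the Euclidean perimeter on the line, and in any dimension for sets whose faces are parallel to the coordinate hyperplanes. We prove that for \emph{every} product $\mu$ of log-convex measures, with factors that need not be equal or symmetric, a box or the complement of a box minimizes $P$ at each volume (Theorem~\ref{th:main}). When $\mu$ is the $n$-th power of a symmetric measure the result reads
\begin{equation}\label{eq:intro}
P(E)\ \ge\ P\big([-t,t]^n\big)\qquad\text{if }\ \mu\big([-t,t]^n\big)=\max\{\mu(E),1-\mu(E)\}.
\end{equation}
To our knowledge this is the first exact solution of an isoperimetric problem for heavy-tailed product measures in dimension $n\ge2$. In probabilistic terms it gives an exact comparison (Corollary~\ref{cor:conc}): if $X$ has law $\mu$ and $u$ is $1$-Lipschitz for the supremum norm, then
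\[
\mathbb P\big(u(X)\ge \operatorname{med}u(X)+h\big)\le \mathbb P\big(|X|_\infty\ge\operatorname{med}|X|_\infty+h\big),\qquad h>0 .
\]

In high dimension only the tails matter. For any positive continuous density on $\R^d$ without exponential moments, we bound the profile of all its large powers in terms of the convex minorant of its own profile, with equality when the latter is convex near $0$ (Theorem~\ref{th:general}). It follows that, for an even heavy-tailed density on the line, \eqref{eq:intro} holds for all large $n$ if and only if the density is log-convex at infinity. This covers all Student distributions.

We then extend the quantitative inequality of \cite{FPR}, with its anomaly at volume $1/2$, to all dimensions (Theorem~\ref{th:stab}). For $m_\alpha^n$ the estimate is quadratic in the asymmetry, which is optimal, and its constant does not depend on $n$.

For the Euclidean perimeter a box with an edge is never exactly optimal, since the edge can be rounded, and we do not determine the exact minimizers. We do show that the best complement of a box of measure $p$ is optimal up to the factor $1-\frac32p^{1/3}$, whatever the dimension and the factors. For $m_\alpha^n$ we also show that Euclidean minimizers approach complements of cubes as $p\to0$, uniformly in $n$ (Theorem~\ref{th:euclid}).

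Symmetrization is of no direct help here, because the optimal sets on the line are not nested. Instead we remove part of the mass of each factor outside the candidate box. The amount removed is chosen so that what remains satisfies a Cheeger inequality which the box saturates. A sharp tensorization of Cheeger's inequality in finite dimension then gives \eqref{eq:intro}, and the removed mass gives the quantitative estimate.

\medskip

The uniform enlargement has been studied by Bollob\'as and Leader \cite{BL} for Lebesgue measure on the cube, and for product probability measures by Bobkov \cite{Bobu}, Bobkov and Houdr\'e \cite{BHweak}, Barthe \cite{Bar}, and Barthe and Huou \cite{BH}. It is also the setting of the geometric influences of \cite{KMS}. The exact results in \cite{Bobu,Bar,BH} concern measures for which half-spaces are extremal in all dimensions. For heavy tails the dimension-free profile studied there is identically zero. Product sets and convex minorants appear in the edge-isoperimetric inequality of Diskin and Samotij \cite{DS} for product graphs. Strzelecka \cite{Str} solved the problem for the one-sided exponential measure in the plane with the $\ell_1$ distance. Feng \cite{Feng} showed that, for Pareto samples and up to a constant, the maximum has the largest variance among Euclidean $1$-Lipschitz functions.

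\section{Log-convex measures: perimeter and Cheeger minorants}

Let $\mu=\mu_1\otimes\dots\otimes\mu_n$, where each $\mu_i$ is a probability measure on $\R$ with a positive continuous density. The perimeter of a Borel set $E$ is
\[
P(E)=\inf\ \liminf_{k\to\infty}\int\sum_{i=1}^n|\partial_i g_k|\,d\mu ,
\]
where the infimum runs over sequences of Lipschitz functions $g_k:\R^n\to[0,1]$ converging to $\mathbf 1_E$ in $L^1(\mu)$. The Euclidean perimeter $P_2$ is defined in the same way, with the Euclidean length of $\nabla g_k$. The profile is $\cI(p)=\inf\{P(E):\mu(E)=p\}$.

We use the standard properties of perimeters (see \cite[Chapter 3]{AFP}). When finite, $P(E)$ is the integral given in the introduction, taken over the reduced boundary. It is lower semicontinuous in $L^1(\mu)$, and it satisfies the coarea formula, $P(E^c)=P(E)$, and
\[
P(A\cup B)+P(A\cap B)\le P(A)+P(B).
\]
Let $E^h=E+(-h,h)^n$. Testing with $(1-d_\infty(\cdot,E)/h)_+$ gives
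\begin{equation}\label{eq:mink}
P(E)\le\liminf_{h\to0^+}\frac{\mu(E^h)-\mu(E)}{h}.
\end{equation}
A \emph{box} is a product $Q=I_1\times\dots\times I_n$ of open intervals, possibly unbounded. For $Q$ and $Q^c$ there is equality in \eqref{eq:mink}, and
\[
P(Q)=P_2(Q)=\mu(Q)\sum_{i=1}^n\frac{P(I_i)}{\mu_i(I_i)} .
\]
Here $P((a,b))=f(a)+f(b)$ for a factor with density $f$, with $f(\pm\infty)=0$.

\begin{definition}
A probability measure $\mu_0$ on $\R$ is \emph{log-convex} if it has a positive continuous density $f$ such that $\log f$ is convex on $(-\infty,0]$ and on $[0,\infty)$. It is \emph{strictly log-convex} if both convexities are strict.
\end{definition}

Examples are the measures \eqref{eq:cauchy} and the densities proportional to $e^{-|x|^\alpha}$, $0<\alpha\le1$. All of them are strictly log-convex except the two-sided exponential.

Let $\mu_0$ be log-convex. Since $f$ is integrable, it decreases strictly to $0$ on each side of the origin. The function $w=|f'|/f$ is defined almost everywhere, is positive, and is non-increasing as one moves away from the origin on either side. Set
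\[
J(s)=\min\Big\{\int_B w\,d\mu_0:\ \mu_0(B)=s\Big\},\qquad 0\le s\le1 .
\]
This is the primitive, vanishing at $0$, of the non-decreasing rearrangement of $w$. So $J$ is convex, and its one-sided derivatives $J'(s^\pm)$ are positive on $(0,1)$. We put $J'(0^-)=0$. If $\mu_0$ is symmetric and $s=\mu_0(|x|>t)$, then $J(s)=2f(t)$. For $m_\alpha$ this gives $J(s)=\alpha s^{1+1/\alpha}$.

\begin{lemma}\label{lem:interval}
Let $s\in[0,1)$, and let $\omega>0$ belong to $[J'(s^-),J'(s^+)]$. There is an interval $I=(a,b)$ with $a\le0\le b$ and $\mu_0(I)=1-s$ such that $w\ge\omega$ a.e.\ on $I$ and $w\le\omega$ a.e.\ on $I^c$. Moreover $P(I)=\int_{I^c}w\,d\mu_0=J(s)$.
\end{lemma}

\begin{proof}
The assumption on $\omega$ means that $\mu_0(w<\omega)\le s\le\mu_0(w\le\omega)$. Up to null sets, $\{w>\omega\}\subset\{w\ge\omega\}$ are intervals $(a,b)$ with $a\le0\le b$, possibly empty. Choose $I$ between them with measure $1-s$. Then $I^c$ realizes the minimum defining $J(s)$, and $\int_{I^c}|f'|\,dx=f(a)+f(b)$.
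\end{proof}

The following notion is our main tool. It is a form of the converse Cheeger inequalities of \cite{BLe,CGGR}.

\begin{definition}\label{def:minorant}
Let $\omega>0$. A non-zero measure $\nu\le\mu_0$ is an \emph{$\omega$-Cheeger minorant} of $\mu_0$ if, for every bounded Lipschitz function $g$,
\[
\omega\,\inf_{c\in\R}\int|g-c|\,d\nu\le\int|g'|\,d\mu_0 .
\]
\end{definition}

\begin{lemma}\label{lem:minorant}
Let $\mu_0$ be log-convex, $\omega>0$, $\rho=\min(1,w/\omega)$ and $\nu=\rho\mu_0$. Then $\nu$ is an $\omega$-Cheeger minorant of $\mu_0$, and one may always take $c=g(0)$.
\end{lemma}

\begin{proof}
We have $\omega\,d\nu\le|f'|\,dx$. By Fubini's theorem,
\[
\int_0^\infty|g(x)-g(0)|\,|f'(x)|\,dx\le\int_0^\infty|g'(y)|\int_y^\infty|f'(x)|\,dx\,dy=\int_0^\infty|g'|\,f\,dy .
\]
The same holds on $(-\infty,0)$.
\end{proof}

\section{Isoperimetric inequality}

\subsection{Sharp tensorization of Cheeger's inequality}

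Fix $0<\omega_1\le\dots\le\omega_n$. For $y\in[1/2,1]$ define
\begin{equation}\label{eq:K}
K_n(y)=\min\Big\{y\sum_{i=1}^n\omega_i\Big(\frac1{y_i}-1\Big):\ y_i\in(0,1],\ \prod_{i=1}^ny_i=y\Big\},
\end{equation}
and extend $K_n$ to $[0,1]$ by $K_n(1-y)=K_n(y)$. For $y\in[1/2,1)$, let $\lambda(y)>\omega_1$ be the solution $\lambda$ of $\prod_i\min(1,\omega_i/\lambda)=y$. It is a decreasing function of $y$.

\begin{lemma}\label{lem:K}
For $y\in[1/2,1)$ and $\lambda=\lambda(y)$,
\[
K_n(y)=y\sum_i(\lambda-\omega_i)_+,\qquad K_n'(y)\le-(1-\log2)\lambda ,
\]
with a right derivative at $1/2$. The function $K_n$ is concave on $[0,1]$, and $K_n(y)\le\omega_1\min(y,1-y)$.
\end{lemma}

\begin{proof}
On $z\ge0$, the function $\omega_i(e^z-1)-\lambda z$ is minimal at $z=\log_+(\lambda/\omega_i)$. Taking $z=\log(1/y_i)$ and summing shows that the minimum in \eqref{eq:K} is attained at $y_i=\min(1,\omega_i/\lambda)$. This gives the formula for $K_n$.

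Both $K_n(y)/y=\sum_i(\lambda-\omega_i)_+$ and $\log(1/y)=\sum_i\log_+(\lambda/\omega_i)$ are piecewise smooth in $\lambda$, and $d(K_n/y)=\lambda\,d\log(1/y)$. Hence
\[
K_n'(y)=\sum_i(\lambda-\omega_i)_+-\lambda=-\lambda\Big(1-\sum_i(1-y_i)\Big).
\]
The last sum is at most $\log(1/y)\le\log2$. The middle expression is non-decreasing in $\lambda\ge\omega_1$. So $K_n$ is concave and decreasing on $[1/2,1]$, and by symmetry it is concave on $[0,1]$. The upper bound follows by taking $y_1=y$ in \eqref{eq:K}.
\end{proof}

\begin{proposition}\label{prop:tensor}
For each $i$ let $\nu_i$ be an $\omega_i$-Cheeger minorant of $\mu_i$. Let $\nu=\nu_1\otimes\dots\otimes\nu_n$ and $Z=\nu(\R^n)$. Then, for every Borel set $E$,
\[
P(E)\ge Z\,K_n\big(\nu(E)/Z\big).
\]
\end{proposition}

\begin{remark}
The factors need not be log-convex here. The induction below is in the spirit of Bobkov's \cite{Bobu}, but the function $K_n$ changes at each step. This dependence on $n$ is what makes the result exact.
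\end{remark}

\begin{proof}
Write $\E$ for the expectation under $\nu/Z$, and $\E_i$ for the expectation in the $i$-th variable only. For a Borel function $g:\R^n\to[0,1]$ set
\[
D(g)=\sum_{i=1}^n\omega_i\,\E\Big[\inf_c\E_i|g-c|\Big].
\]
Suppose that $g$ is Lipschitz. Apply Definition~\ref{def:minorant} in the $i$-th variable, and use $\mu_j\ge\nu_j$ in the others. This gives $\int\sum_i|\partial_ig|\,d\mu\ge ZD(g)$. Since $D$ is continuous in $L^1(\mu)$, we get $P(E)\ge ZD(\mathbf 1_E)$. It remains to prove
\[
D(\mathbf 1_E)\ge K_n(y),\qquad y=\E\mathbf 1_E .
\]

For $n=1$ this is an equality. Let $n\ge2$, and write $x=(x',x_n)$, $K=K_{n-1}$ and $\omega=\omega_n$. Let $g(x_n)$ be the average of $\mathbf 1_E$ over $x'$. By induction, the first $n-1$ terms of $D(\mathbf 1_E)$ add up to at least $\E K(g)$. In the last term the infimum is attained at a measurable $c(x')\in\{0,1\}$. Let $c$ be the mean of $c(x')$. Jensen's inequality in $x'$ gives
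\begin{equation}\label{eq:step}
D(\mathbf 1_E)\ge\E\big[K(g)+\omega|g-c|\big].
\end{equation}
Replacing $E$ by $E^c$ if necessary, we may assume $c\ge1/2$.

By concavity, $K$ lies above its chords on $[0,c]$ and $[c,1]$. Since $K(c)\le\omega(1-c)\le\omega c$, it follows that for every $z\in[0,1]$
\[
K(z)+\omega|z-c|\ \ge\ K(c)+\Big(\omega-\frac{K(c)}c\Big)(c-z)_+ .
\]
The right-hand side is convex and non-increasing in $z$. With $\bar y=\max(y,1-y)\ge\E g$, we deduce from \eqref{eq:step} that
\[
D(\mathbf 1_E)\ge K(c)+\Big(\omega-\frac{K(c)}c\Big)(c-\bar y)_+ .
\]
If $\bar y\ge c$, this bound is $K(c)\ge K(\bar y)\ge K_n(\bar y)$. If $\bar y<c$, it equals
\[
\bar y\Big[\frac{K(c)}c+\omega\Big(\frac c{\bar y}-1\Big)\Big],
\]
which is at least $K_n(\bar y)$ by \eqref{eq:K} with $y_n=\bar y/c$. Since $K_n(\bar y)=K_n(y)$, the proof is complete.
\end{proof}

\subsection{The choice of the box}

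From now on, except in Section~\ref{sec:general}, the factors $\mu_i$ are log-convex, with associated functions $w_i$ and $J_i$.

\begin{definition}\label{def:balanced}
Let $Q=\prod_iI_i$ be a box whose closure contains the origin, and put $q_i=\mu_i(I_i)$. We call $Q$ \emph{balanced} if there are positive numbers $\omega_1,\dots,\omega_n$ and $\lambda$ such that, for every $i$,
\[
w_i\ge\omega_i\ \text{ a.e.\ on }I_i,\qquad w_i\le\omega_i\ \text{ a.e.\ on }I_i^c,\qquad \omega_i+\frac{P(I_i)}{q_i}=\lambda .
\]
\end{definition}

If all the factors are equal to one symmetric measure, every cube $(-t,t)^n$ is balanced. One takes $\omega_i=w(t^+)=J'(s^-)$, where $s=\mu_1(|x|>t)$.

\begin{lemma}\label{lem:balanced}
For every $p\in(0,1/2]$ there is a balanced box $Q$ with $\mu(Q)=1-p$ and
\begin{equation}\label{eq:profile}
P(Q)=(1-p)\min\Big\{\sum_{i=1}^n\frac{J_i(1-q_i)}{q_i}:\ q_i\in(0,1],\ \prod_{i=1}^nq_i=1-p\Big\}.
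\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi_i(z)=e^zJ_i(1-e^{-z})$. Let $(z_i)$ minimize $\sum_i\varphi_i(z_i)$ under the constraints $z_i\ge0$ and $\sum_iz_i=-\log(1-p)$. With $s_i=1-e^{-z_i}\le1/2$, the one-sided derivatives are
\[
\varphi_i'(z_i^\pm)=\varphi_i(z_i)+J_i'(s_i^\pm).
\]
If $z_i>0$, then $\varphi_i'(z_i^-)\le\varphi_j'(z_j^+)$ for all $j$. For $j\ne i$ this follows from minimality, and for $j=i$ from the convexity of $J_i$. Let $\lambda$ be the maximum of $\varphi_i'(z_i^-)$ over the indices with $z_i>0$, and set $\omega_j=\lambda-\varphi_j(z_j)$. Then $\omega_j>0$ and $\omega_j\in[J_j'(s_j^-),J_j'(s_j^+)]$ for every $j$. Lemma~\ref{lem:interval} provides the intervals $I_j$.
\end{proof}

\subsection{Isoperimetric inequality for products of log-convex measures}

Since $P(E)=P(E^c)$, it is enough to consider sets of measure at most $1/2$.

\begin{theorem}\label{th:main}
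Let $\mu$ be a product of $n$ log-convex probability measures, let $p\in(0,1/2]$, and let $Q$ be a balanced box of measure $1-p$. Then
\[
P(A)\ge P(Q^c)\qquad\text{for every Borel set $A$ with }\mu(A)=p .
\]
In particular $\cI(p)=\cI(1-p)$ is given by \eqref{eq:profile}. If all the factors are strictly log-convex, equality holds if and only if, up to a null set, $A=Q^c$, or $p=1/2$ and $A=Q$.
\end{theorem}

\begin{remark}\label{rem:main}
(a) For a power of a symmetric measure, $Q$ can be taken to be a centred cube. This is \eqref{eq:intro}, and
\[
\cI(p)=n(1-s)^{n-1}J(s),\qquad s=1-(1-p)^{1/n}.
\]
For instance, the profile of $m_\alpha^n$ is $\alpha n(1-s)^{n-1}s^{1+1/\alpha}$.

(b) A log-convex density on $[0,\infty)$, such as a shifted Pareto density, is covered by reflecting the measure and the sets in the coordinate hyperplanes. For its powers, the cubes $[0,t]^n$ and their complements are extremal.
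\end{remark}

\begin{proof}
Order the factors so that $\omega_1\le\dots\le\omega_n$. Let $\nu_i=\rho_i\mu_i$, with $\rho_i=\min(1,w_i/\omega_i)$, be the minorants of Lemma~\ref{lem:minorant}. Let $\nu$ be their product and $Z\le1$ its mass. The non-negative measure $\sigma=\mu-\nu$ is the removed mass. It vanishes on $Q$.

\textit{Step 1: the box saturates Proposition~\ref{prop:tensor}.} We have $\nu_i(I_i)=q_i$ and
\[
\nu_i(I_i^c)=\frac1{\omega_i}\int_{I_i^c}w_i\,d\mu_i=\frac{P(I_i)}{\omega_i}.
\]
By Definition~\ref{def:balanced}, $\nu_i(I_i)/\nu_i(\R)=\omega_i/\lambda\le1$. Define
\[
r=\nu(Q^c)/Z,\qquad\text{so that}\qquad 1-r=\frac{1-p}Z=\prod_i\frac{\omega_i}\lambda .
\]
Then $0<r\le p$ and $\lambda=\lambda(1-r)$. By Lemma~\ref{lem:K},
\begin{equation}\label{eq:saturate}
ZK_n(r)=(1-p)\sum_i(\lambda-\omega_i)=(1-p)\sum_i\frac{P(I_i)}{q_i}=P(Q).
\end{equation}

\textit{Step 2: every competitor is split more evenly by $\nu$.} Let $\mu(A)=p=\mu(Q^c)$. Since $\sigma$ is carried by $Q^c$, we have $\sigma(A)+\sigma(A^c)=p-Zr$. Hence
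\[
\nu(A)=Zr+\sigma(A^c),\qquad \nu(A^c)=Zr+(1-2p)+\sigma(A).
\]
In other words,
\begin{equation}\label{eq:eta}
\min\{\nu(A),\nu(A^c)\}=Zr+\eta,\qquad \eta=\min\big\{\sigma(A^c),\ 1-2p+\sigma(A)\big\}\ge0 .
\end{equation}

\textit{Step 3.} By Proposition~\ref{prop:tensor}, $P(A)\ge ZK_n(r+\eta/Z)$. By Lemma~\ref{lem:K} and symmetry, $K_n'\ge(1-\log2)\lambda$ on $(r,1/2)$. Together with \eqref{eq:saturate}, this yields
\begin{equation}\label{eq:master}
P(A)\ge P(Q)+(1-\log2)\,\lambda\,\eta .
\end{equation}
The inequality of the theorem follows.

If equality holds, then $\eta=0$. In the strictly log-convex case $w_i<\omega_i$ a.e.\ on $I_i^c$, so $\sigma$ has a positive density a.e.\ on $Q^c$. Thus either $A^c\subset Q$ a.e., or $p=1/2$ and $A\subset Q$ a.e. In each case the two sets have the same measure, so they coincide a.e.
\end{proof}

\subsection{Arbitrary heavy-tailed measures in high dimension}\label{sec:general}

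In this subsection $\mu_0$ is any probability measure with a positive continuous density on a normed space $(\R^d,\|\cdot\|)$. We call it \emph{heavy-tailed} if $\int e^{\varepsilon\|x\|}d\mu_0=\infty$ for all $\varepsilon>0$. The product $(\R^d)^n$ carries the measure $\mu_0^n$ and the distance $\max_i\|x_i-y_i\|$. Perimeters are defined as before, with $|\partial_ig|$ replaced by the dual norm of the gradient in the $i$-th block. With this change, Definition~\ref{def:minorant}, Proposition~\ref{prop:tensor} and its proof remain valid word for word.

Let $\cI_n$ be the profile of $\mu_0^n$, and let $\cI_*$ be the largest convex minorant of $\cI_1$ on $[0,1/2]$. The density is bounded below on balls. So sets of bounded perimeter form a compact family in $L^1(\mu_0)$, and isoperimetric sets exist. By the relative isoperimetric inequality in a large ball, $\cI_1$ is bounded below by a positive constant on each compact subset of $(0,1)$.

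\begin{theorem}\label{th:general}
Let $\mu_0$ be heavy-tailed. There is $n_0$ such that, for all $n\ge n_0$ and all $p\in(0,1/2]$, with $s=1-(1-p)^{1/n}$,
\[
n(1-s)^{n-1}\cI_*(s)\le\cI_n(p)\le n(1-s)^{n-1}\cI_1(s).
\]
If $\cI_1$ is convex near $0$, then for $n_0$ large enough the two bounds coincide. In that case $C^n$ is isoperimetric for $\mu_0^n$ whenever $C$ is isoperimetric for $\mu_0$ and $\mu_0(C)^n\ge1/2$.
\end{theorem}

\begin{proof}
Products $g_k(x_1)\cdots g_k(x_n)$ of approximating functions show that $P(C^n)\le n\mu_0(C)^{n-1}P(C)$. This gives the upper bound.

\textit{Step 1: reduction to a minorant.} Suppose that $\nu_0$ is an $\omega$-Cheeger minorant of $\mu_0$, with mass $Z_0$. We claim that
\begin{equation}\label{eq:iid}
\cI_n(p)\ge n(1-s)^{n-1}\,\omega\,(Z_0-1+s).
\end{equation}
We may assume $Z_0>1-s$. If $\mu_0^n(A)=p$, then $A$ and $A^c$ both have $\nu_0^n$-measure at most $1-p$. Here $K_n(y)=n\omega y(y^{-1/n}-1)$ on $[1/2,1]$, and this function is decreasing. Proposition~\ref{prop:tensor} gives $P(A)\ge Z_0^nK_n((1-p)/Z_0^n)$, which is \eqref{eq:iid}.

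\textit{Step 2: construction of a minorant.} We follow the construction of the variational mean curvature of a set \cite{BGT}. Let $\kappa=\inf_{[1/8,7/8]}\cI_1>0$. Fix $0<\omega\le\kappa$ and an integer $k\ge1$, and put $\theta_j=j\omega/k$. For $0\le j\le k$, let $A_j$ minimize
\[
G_j(B)=P(B)-\theta_j\mu_0(B)\qquad\text{among sets with }\mu_0(B)\le1/2,
\]
with $A_0=\emptyset$. Since $G_j(B)>0=G_j(\emptyset)$ when $1/8\le\mu_0(B)\le1/2$, every minimizer has measure less than $1/8$. By submodularity and the minimality of $A_{j-1}$,
\[
P(A_j\cup A_{j-1})-P(A_j)\le P(A_{j-1})-P(A_j\cap A_{j-1})\le\theta_{j-1}\mu_0(A_{j-1}\setminus A_j).
\]
So $A_j\cup A_{j-1}$ also minimizes $G_j$, and we may assume $A_0\subset\dots\subset A_k$. Put $A_{k+1}=\R^d$, and let $\nu_0$ have density $\theta_j/\omega$ with respect to $\mu_0$ on $A_{j+1}\setminus A_j$, for $0\le j\le k$.

Let $\mu_0(B)\le1/8$ and $B_j=B\cap A_j$. Submodularity and the minimality of $A_j$ give
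\[
P(B_{j+1})\ge P(B_j)+P(A_j\cup B_{j+1})-P(A_j)\ge P(B_j)+\theta_j\mu_0(B_{j+1}\setminus B_j).
\]
Summing over $0\le j\le k$, we get $P(B)\ge\omega\nu_0(B)$. If $\mu_0(B)\ge7/8$, we apply this to $B^c$. In the remaining case $P(B)\ge\kappa\ge\omega$. Thus $P(B)\ge\omega\min\{\nu_0(B),\nu_0(B^c)\}$ for every $B$. By the coarea formula, with $c$ a $\nu_0$-median of $g$, the measure $\nu_0$ is an $\omega$-Cheeger minorant.

To estimate its mass, note that $G_j(A_j)\le G_j(A_{j-1})$ means
\[
P(A_j)-P(A_{j-1})\le\theta_j\mu_0(A_j\setminus A_{j-1}).
\]
Therefore
\[
\omega(1-Z_0)=\sum_{j=1}^k(\omega-\theta_{j-1})\mu_0(A_j\setminus A_{j-1})\le\omega\mu_0(A_k)-P(A_k)+\frac\omega k=b(\omega)+\frac\omega k,
\]
where $b(\omega)=\sup_{0\le v\le1/2}(\omega v-\cI_1(v))$. Letting $k\to\infty$ in \eqref{eq:iid}, we obtain
\[
\cI_n(p)\ge n(1-s)^{n-1}\big(\omega s-b(\omega)\big)\qquad\text{for all }\omega\in[0,\kappa],
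\]
the case $\omega=0$ being trivial.

\textit{Step 3: conclusion.} We have $\inf_{v\le 1/2}\cI_1(v)/v=0$, since otherwise $\mu_0(\|x\|>t)$ would decay exponentially. So $\cI_*'(0^+)=0$. As $s\le(\log2)/n$, for large $n$ the function $\cI_*$ has a subgradient $\omega\in[0,\kappa]$ at $s$. For this $\omega$ we have $\omega s-b(\omega)=\cI_*(s)$, which proves the lower bound.

Finally, suppose that $\cI_1$ is convex on $[0,\varepsilon]$. Its supporting lines at points $s\to0$ have slopes tending to $0$, so they eventually lie below $\cI_1$ on $[\varepsilon,1/2]$ as well. Hence $\cI_*=\cI_1$ near $0$.
\end{proof}

\begin{corollary}\label{cor:char}
Let $\mu_0$ be a heavy-tailed measure on $\R$ with an even positive continuous density $f$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\log f$ is convex on some half-line $[R,\infty)$;
\item for all large $n$, inequality \eqref{eq:intro} holds for $\mu=\mu_0^n$ and all $E$;
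\item for some $n$, inequality \eqref{eq:intro} holds for $\mu=\mu_0^n$ and all $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i), with $R>0$, and define $t_s$ by $\mu_0(|x|>t_s)=s$. Let $s$ be so small that $t_s>R$, $s<\mu_0([-R,R])$ and $2f(t_s)<\min_{[-R,R]}f$. Let $B$ have measure $s$ and perimeter at most $2f(t_s)$. Up to a null set, $B$ is a locally finite union of intervals with no endpoint in $[-R,R]$, and so it avoids $[-R,R]$. Each of these intervals has perimeter at least the integral of $|f'|$ over it. Since $w=|f'|/f$ is non-increasing on $(R,\infty)$,
\[
P(B)\ge\int_Bw\,d\mu_0\ge\int_{|x|>t_s}w\,d\mu_0=2f(t_s).
\]
Thus $\cI_1(s)=2f(t_s)$ for small $s$. This function is convex, because its derivative is $w(t_s)$. Theorem~\ref{th:general} gives (ii), which implies (iii).

Assume (iii). Let $F$ be the distribution function of $\mu_0$ and $j=f\circ F^{-1}$. Take the cube of measure $(1-u-v)^n$, for small $u,v>0$, and replace one of its sides by the interval with tails of measure $u$ and $v$. Comparing perimeters gives $j(u)+j(v)\ge2j((u+v)/2)$. Since $j$ is continuous, it is convex near $0$. As $(\log f)'=j'\circ F$, the function $\log f$ is convex near $-\infty$, and (i) follows by symmetry.
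\end{proof}

\begin{remark}
For the standard Cauchy density $f(x)=1/(\pi(1+x^2))$, inequality \eqref{eq:intro} holds for all $n\ge3$. Indeed, the cube then has $t>2.9$. Let $\omega=w(t)$, and let $\nu_0$ equal $\mu_0$ on $[-t,t]$ and $(w/\omega)\mu_0$ outside. The function $f(x)-\omega\nu_0((x,\infty))$ increases on $[0,1/t]$, decreases on $[1/t,t]$ and vanishes on $[t,\infty)$. It is non-negative at $0$ because $t\ge2\arctan t$. By Fubini's theorem, as in Lemma~\ref{lem:minorant}, $\nu_0$ is an $\omega$-Cheeger minorant. The right-hand side of \eqref{eq:iid} is then the perimeter of the cube.
\end{remark}

\section{Quantitative isoperimetric inequality}

\subsection{Estimates on the deficit}

In this subsection $\mu=\mu_0^n$, with $\mu_0$ symmetric and log-convex. Fix $p\in(0,1/2]$, and let $Q$ be the centred cube of measure $1-p$. Put $s=1-(1-p)^{1/n}$ and $\omega=J'(s^-)$. We shall use
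\begin{equation}\label{eq:ns}
ns(1-s)^{n-1}\le p\le ns\le\log\frac1{1-p}\le\frac{3p}2 .
\end{equation}
The \emph{deficit} and the \emph{relative asymmetry} of a set $A$ of measure $p$ are
\[
\delta(A)=P(A)-P(Q),\qquad \Lambda(A)=\frac{\mu(A\triangle Q^c)}{2p}\in[0,1].
\]
To take the competing shape into account, we also set
\[
\Delta(A)=\min\Big\{\Lambda(A)^2,\ \frac{1-2p}p+(1-\Lambda(A))^2\Big\}.
\]
For $p\le1/3$ this is simply $\Lambda(A)^2$. For $p=1/2$ it is the squared $\mu$-distance from $A$ to the nearer of $Q$ and $Q^c$. Finally, for $0\le a\le p$, let
\[
\Psi(a)=\frac n2\int_{s-a/n}^s\big(\omega-J'(v)\big)\,dv .
\]

\begin{theorem}\label{th:stab}
Let $A$ be a Borel set of measure $p$, and let $\Lambda=\Lambda(A)$.
\begin{enumerate}[(i)]
\item For every symmetric log-convex $\mu_0$,
\[
\delta(A)\ge(1-\log2)\min\big\{\Psi(p\Lambda),\ \omega(1-2p)+\Psi(p(1-\Lambda))\big\}.
\]
\item If $\mu_0=m_\alpha$, then in every dimension
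\[
\frac{\delta(A)}{P(Q)}\ge\frac{\Delta(A)}{20\alpha}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
(a) If $J''\ge M$ on $[s/2,s]$, then $\Psi(a)\ge Ma^2/(16n)$. For $n=1$, part (i) is then an estimate of the type proved in \cite{FPR}.

(b) The exponent $2$ in (ii) is optimal in every dimension. Shift each side of $Q$ so that its two tails have measure $(1\pm\varepsilon)s/2$, and let $A$ be the complement of the resulting cube. Then
\[
\frac{P(A)}{P(Q)}=\frac{(1+\varepsilon)^{1+1/\alpha}+(1-\varepsilon)^{1+1/\alpha}}2=1+O(\varepsilon^2),
\]
while $p\Lambda(A)=(1-s)^n-(1-s-\varepsilon s/2)^n\ge\varepsilon p/8$.

(c) The second term in $\Delta$ cannot be omitted. The centred cube of measure $p<1/2$ has $\Lambda=1$, and its deficit is $O(1-2p)$ as $p\to1/2$.
\end{remark}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{th:main}. For $x\notin Q$ we have $\prod_i\rho_i(x_i)\le w(|x|_\infty)/\omega$. Let $v(x)=\mu_0(\{y:|y|>|x|_\infty\})$. Up to null sets, $Q^c=\{v<s\}$ and $w(|x|_\infty)=J'(v(x))$. So for any Borel set $B$,
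\[
\omega\,\sigma(B)\ge\int_{B\setminus Q}\big(\omega-J'(v(x))\big)\,d\mu(x).
\]
The law of $v$ has density $n(1-v)^{n-1}$, which lies between $n/2$ and $n$ on $(0,s)$. The integrand is non-negative and non-increasing in $v$. If $\mu(B\setminus Q)=a$, the integral is therefore smallest when $B\setminus Q=\{s'<v<s\}$, and then $s-s'\ge a/n$. Hence
\[
\omega\,\sigma(B)\ge\Psi\big(\mu(B\setminus Q)\big).
\]
Now $\mu(A^c\setminus Q)=p\Lambda$ and $\mu(A\setminus Q)=p(1-\Lambda)$. Since $\lambda\ge\omega$, part (i) follows from \eqref{eq:eta} and \eqref{eq:master}.

For $m_\alpha$, put $\bar\alpha=\max(1,\alpha)$. We have $J'(v)=\omega(v/s)^{1/\alpha}$, and $1-z^{1/\alpha}\ge(1-z)/\bar\alpha$ on $[0,1]$. By \eqref{eq:ns},
\[
\Psi(a)\ge\frac{\omega a^2}{4\bar\alpha ns}\ge\frac{\omega a^2}{6\bar\alpha p}.
\]
Consequently the quantity $\eta$ of \eqref{eq:eta} satisfies
\begin{equation}\label{eq:etalow}
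\eta\ge\frac{p\,\Delta(A)}{6\bar\alpha}.
\end{equation}
Also $J(s)=\omega s\alpha/(1+\alpha)$, so \eqref{eq:ns} gives $P(Q)\le\omega p\alpha/(1+\alpha)$. Part (ii) follows from \eqref{eq:master}, since $\bar\alpha\le1+\alpha$ and $(1-\log2)/6>1/20$.
\end{proof}

\subsection{The Euclidean perimeter}

The same minorants apply to $P_2$.

\begin{theorem}\label{th:euclid}
Let $\mu$ be a product of $n$ log-convex probability measures, let $p\in(0,1/2]$, and let $Q$ be a balanced box of measure $1-p$.
\begin{enumerate}[(i)]
\item Every Borel set $A$ of measure $p$ satisfies
\[
P_2(A)\ge\max\Big\{\frac5{16},\ 1-\frac32p^{1/3}\Big\}\,P_2(Q^c).
\]
\item If $\mu=m_\alpha^n$, then $p^{1/3}$ may be replaced by $(2\alpha p)^{1/3}$ in (i). Moreover, every set $A$ of measure $p$ with $P_2(A)\le P_2(Q^c)$ satisfies
\[
\Delta(A)\le84\,\alpha\,p^{1/3}.
\]
This applies in particular to every Euclidean isoperimetric set.
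\end{enumerate}
\end{theorem}

The proof rests on a functional inequality of Bobkov's type \cite{Bobc}. Bobkov and Houdr\'e \cite{BHprod} derived such an inequality from Cheeger's, with the loss of a constant factor. We need a version with no loss at small volumes. Define $U:[0,1]\to\R$ parametrically by
\[
y=\frac{15}{16}\int_a^1(1-b^2)^2\,db,\qquad U(y)=\frac5{32}(1-a^2)^3,\qquad -1\le a\le1 .
\]
Then $U'(y)=a$ and $U\,da/dy=-(1-a^2)/6$. So $U$ is concave and symmetric about $1/2$, with $U(y)\le\min(y,1-y)$ and $U(1/2)=5/32$. For $y\le1/2$ we have $U(y)\ge ay$ and $y\ge\frac5{16}(1-a)^3$. Hence
\begin{equation}\label{eq:U}
U(y)\ge y\,\max\big\{5/16,\ 1-(16y/5)^{1/3}\big\},\qquad 0\le y\le1/2 .
\end{equation}

\begin{lemma}\label{lem:bobkov}
Let $\nu=\rho\mu_0$ be as in Lemma~\ref{lem:minorant}, and let $\E$ be the expectation under $\nu/\nu(\R)$. For every Lipschitz function $g:\R\to[0,1]$,
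\[
U(\E g)\le\E\sqrt{U(g)^2+\Big(\frac{g'}{\omega\rho}\Big)^2}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:minorant} says that
\begin{equation}\label{eq:cheeger}
\E|h-h(0)|\le\E\frac{|h'|}{\omega\rho}
\end{equation}
for bounded Lipschitz $h$. Let $y_0=g(0)$. If $y_0\in\{0,1\}$, take $h=g$ and use $U(y)\le\min(y,1-y)$. Otherwise put $a_0=U'(y_0)\in(-1,1)$. Define functions of $y$, through $a=U'(y)$, by
\[
k=\frac{|a_0-a|}{1-a_0a}\in[0,1],\qquad \gamma=\frac{2k}{1+k^2},\qquad S=\frac{1-k^2}{1+k^2},\qquad \Theta(y)=\int_{y_0}^y\gamma .
\]
We claim that
\begin{equation}\label{eq:calib}
|\Theta(y)|+U(y)S(y)\ge U(y_0)+a_0(y-y_0),\qquad 0\le y\le1 .
\end{equation}
By the symmetry of $U$ we may assume $y\ge y_0$. Equality holds at $y_0$, so it is enough to compare derivatives on $(y_0,1)$. There
\[
U\frac{dk}{dy}=\frac{1-k^2}6,\qquad a_0-a=\frac{k(1-a_0^2)}{1-a_0k},\qquad \frac{dS}{dk}=-\frac{4k}{(1+k^2)^2}.
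\]
It follows that
\[
(1+k^2)\big(\gamma+(US)'-a_0\big)=k\left[2(1-a_0k)-\frac{(1-a_0^2)(1-k^2)}{1-a_0k}-\frac23\,\frac{1-k^2}{1+k^2}\right].
\]
The first subtracted term is at most $1-a_0k$, because $(1-a_0^2)(1-k^2)\le(1-a_0k)^2$. The second is at most $1-k\le1-a_0k$, because $2(1+k)\le3(1+k^2)$. This proves \eqref{eq:calib}.

Now use in turn the identity $\gamma^2+S^2=1$, inequality \eqref{eq:cheeger} with $h=\Theta\circ g$, inequality \eqref{eq:calib}, and the concavity of $U$:
\begin{align*}
\E\sqrt{U(g)^2+\Big(\frac{g'}{\omega\rho}\Big)^2}&\ge\E\Big[U(g)S(g)+\frac{\gamma(g)|g'|}{\omega\rho}\Big]\ge\E\big[U(g)S(g)+|\Theta(g)|\big]\\
&\ge U(y_0)+a_0(\E g-y_0)\ge U(\E g).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:euclid}]
We use the notation of the proof of Theorem~\ref{th:main}, and $\E$ is the expectation under $\nu/Z$. For Lipschitz $g:\R^n\to[0,1]$,
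\[
U(\E g)\le\E\sqrt{U(g)^2+\sum_{i=1}^n\Big(\frac{\partial_ig}{\omega_i\rho_i(x_i)}\Big)^2}.
\]
This follows by induction, as in \cite{Bobc}. One applies Lemma~\ref{lem:bobkov} to the average of $g$ over $x_1,\dots,x_{n-1}$, then the induction hypothesis, then Minkowski's inequality.

Since $\omega_i\ge\omega_1$ and $\prod_j\rho_j\le\rho_i$ for every $i$, we deduce
\[
\omega_1Z\big(U(\E g)-\E U(g)\big)\le\int|\nabla g|_2\,d\mu .
\]
Letting $g\to\mathbf 1_A$ and using \eqref{eq:eta}, we get $P_2(A)\ge\omega_1ZU(y)$, where $y=r+\eta/Z\le1/2$. On the other hand, $P_2(Q)=ZK_n(r)\le\omega_1Zr$ by \eqref{eq:saturate} and Lemma~\ref{lem:K}. Thus
\begin{equation}\label{eq:ratio}
\frac{P_2(A)}{P_2(Q)}\ge\frac{U(y)}r\ge\frac{U(r)}r .
\end{equation}
Part (i) follows from \eqref{eq:U}, since $r\le p$ and $(16/5)^{1/3}<3/2$.

For $m_\alpha^n$, each $\nu_i$ has mass $1-s+\alpha s/(1+\alpha)$. By Bernoulli's inequality,
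\[
r=1-\Big(1+\frac{\alpha s}{(1+\alpha)(1-s)}\Big)^{-n}\le\frac{\alpha ns}{1-s}=\alpha n\big((1-p)^{-1/n}-1\big)\le\frac{\alpha p}{1-p}\le2\alpha p .
\]
This gives the first claim of (ii). If $P_2(A)\le P_2(Q)$, then $U(y)\le r$ by \eqref{eq:ratio}. By \eqref{eq:U}, $y\le16r/5$ and
\[
\eta\le y-r\le y-U(y)\le(16/5)^{1/3}y^{4/3}\le7r^{4/3}.
\]
Since $r\le\min(p,2\alpha p)$, we have $\bar\alpha r\le2\alpha p$. With \eqref{eq:etalow} we conclude that
\[
\Delta(A)\le\frac{42\,\bar\alpha\,r^{4/3}}p\le84\,\alpha\,p^{1/3}.\qedhere
\]
\end{proof}

\section{Functional forms}

\subsection{Exact concentration}

Enlarging a cube produces a cube, so \eqref{eq:intro} can be integrated.

\begin{corollary}\label{cor:conc}
Let $\mu=\mu_0^n$. Assume either that $\mu_0$ is symmetric and log-convex and $n\ge1$, or that $\mu_0$ satisfies the conditions of Corollary~\ref{cor:char} and $n$ is large. If $\mu(E)\ge\mu([-t,t]^n)\ge1/2$, then
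\[
\mu(E^h)\ge\mu\big([-t-h,t+h]^n\big),\qquad h>0 .
\]
Consequently, let $X$ have law $\mu$, let $t_n$ be the median of $|X|_\infty$, and let $u$ be $1$-Lipschitz for the supremum norm, with $M$ a median of $u(X)$. Then
\[
\mathbb P\big(u(X)\ge M+h\big)\le\mathbb P\big(|X|_\infty\ge t_n+h\big),\qquad h>0 .
\]
\end{corollary}

\begin{proof}
Let $G(t)=\mu([-t,t]^n)$, so that $G'(t)=P([-t,t]^n)>0$. As long as $\mu(E^h)<1$, set $\tau(h)=G^{-1}(\mu(E^h))$. The function $\tau$ is non-decreasing, and $\tau\ge t$. Apply \eqref{eq:mink} and \eqref{eq:intro} to $E^h$, and recall that $(E^h)^\varepsilon=E^{h+\varepsilon}$. This shows that $\tau'\ge1$ wherever the derivative exists. A monotone function increases by at least the integral of its derivative, so $\tau(h)\ge t+h$. For the second claim take $E=\{u\le M\}$, for which $E^h\subset\{u<M+h\}$.
\end{proof}

\subsection{Optimal weak Cheeger inequality}

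Weak Cheeger inequalities, and their equivalence with isoperimetric inequalities, are due to Bobkov \cite{Bobh}. Theorem~\ref{th:main} gives their best form.

\begin{corollary}
Let $\mu$ be a product of log-convex measures, with profile $\cI$ given by \eqref{eq:profile}. For $\varepsilon\in(0,1/2)$ put
\[
\beta(\varepsilon)=\max_{\varepsilon\le p\le1/2}\frac{p-\varepsilon}{\cI(p)} .
\]
Every bounded Lipschitz function $u$ with median $0$ satisfies
\[
\int|u|\,d\mu\le\beta(\varepsilon)\int\sum_i|\partial_iu|\,d\mu+\varepsilon\,(\sup u-\inf u).
\]
The constant $\beta(\varepsilon)$ is optimal. Among functions of bounded variation, equality is attained by $\mathbf 1_{Q^c}$, where $Q$ is a balanced box and $p=\mu(Q^c)$ realizes the maximum.
\end{corollary}

\begin{proof}
For $h>0$, each set $A=\{u>h\}$ or $A=\{u<-h\}$ has measure at most $1/2$. By Theorem~\ref{th:main}, $\mu(A)\le\beta(\varepsilon)P(A)+\varepsilon$. Integrate over $0<h<\sup u$ and $0<h<-\inf u$ respectively, and use the coarea formula. For $Q^c$ the inequality between sets is an equality. The functions $\min(1,k\,d_\infty(\cdot,Q))$, with $k\to\infty$, then show that the constant is optimal.
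\end{proof}

\end{document}
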